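\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Exact Inference for Instrumental Variables Without Loss of Power:\\ A Balanced Core Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomization tests for instrumental variables (IV) are exact for any outcome distribution and any instrument strength. With several instruments, however, they can be far less powerful than the conditional likelihood ratio (CLR) test. They cannot use the first stage to learn which instruments matter, because the treatment an individual would have received under another assignment is unknown. In this paper, we remove this cost. First, we introduce the core method, which learns the first stage from all but a vanishing fraction of the sample and still tests on the whole sample. Under the usual proportional model of effects, it is exact in finite samples for every test statistic and every pattern of compliance. We then prove that its p-value is asymptotically equal to the CLR p-value under local alternatives, at every instrument strength. This holds for general distributions with a fixed number of instruments, and in the balanced Gaussian model with up to $o(n/\log n)$ instruments. Finally, for discrete responses, we prove a converse: every similar test is matched, up to a vanishing error and uniformly over alternatives, by a core test on a negligibly larger sample.
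\end{abstract}

\section{Introduction}

\subsection{Instrumental Variables and the First Stage}

Many studies have more than one instrument. A trial may randomize several forms of encouragement, cases may be randomized among many judges, or one encouragement may be offered at sites with different compliance rates. Some of the resulting comparisons move the treatment a good deal and others hardly at all. A powerful analysis must weight them accordingly. The weights have to be learned from the first stage, which is the observed relation between the instrument and the treatment received.

Randomization inference has difficulty with this step. A hypothesis about the treatment effect fixes each individual's adjusted response, so the instrument can be permuted against it. The hypothesis says nothing about the treatment that the individual would have taken under the permuted assignment. A statistic that involves the first stage therefore cannot be recomputed, and holding the first stage at its observed value destroys exactness.

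\subsection{Existing Approaches to Inference}

Exact IV tests go back to Rosenbaum (1996) and Imbens and Rosenbaum (2005), who also argued that only permutation methods have distribution-free coverage. Kang, Peck and Keele (2016) make the case for basing IV inference on the design, and show that with one binary instrument the randomization approach is close to the test of Anderson and Rubin (1949). Aronow, Chang and Lopatto (2024) develop this case further. Andrews and Marmer (2008) give exact rank tests for several instruments. All of these tests depend on the treatment only through the adjusted responses. For a multi-valued instrument, Kang et al.\ suggest dichotomizing or matching.

With several possibly weak instruments, the econometric benchmark is the CLR test of Moreira (2003). Its near-optimality is studied by Andrews, Moreira and Stock (2006) and qualified by Andrews, Marmer and Yu (2019); for many instruments, see Andrews and Stock (2007). The CLR test is exact for Gaussian errors with known covariance and otherwise rests on asymptotics. The same limitation affects its rank version (Andrews and Soares 2007). In the closest work to ours, Tuvaandorj (2024) constructs permutation versions of the Anderson--Rubin, score and CLR tests. The first is shown to be exact, and the other two to be asymptotically similar.

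Two other devices bring in the first stage. Rubin (1998) imputes the missing compliance data, which yields a posterior predictive p-value rather than an exact one; see also Forastiere, Mealli and Miratrix (2018). Sample splitting (Dufour and Jasiak 2001) preserves exactness. When instruments are weak, though, both learning and testing need the full sample, and a split loses a fixed share of the information.

\subsection{Our Contributions}

We show that exactness need not cost any asymptotic power. Our method removes a few individuals so that the rest, the \emph{core}, are balanced on the adjusted responses. The core reveals almost everything about the first stage. It reveals nothing about whether the observed imbalance is unusual among re-randomizations. We prove four results.
\begin{enumerate}
\item The resulting test is exact, however the first stage is used (Theorem~\ref{t:exact}).
\item With a fixed number of instruments, every continuous conditional test, including the CLR test, has an exact counterpart with asymptotically the same p-value. No model for the first stage is needed (Theorem~\ref{t:fixed}).
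\item In the balanced Gaussian model, the equivalence with the CLR test holds for any number of instruments that is $o(n/\log n)$ (Theorem~\ref{t:many}). There are settings in which the new test has power near one while every classical randomization test has trivial average power (Corollary~\ref{c:gain}).
\item For discrete responses, core tests are essentially complete among all similar tests, with an explicit finite-sample bound (Theorem~\ref{t:complete}).
\end{enumerate}
To our knowledge, this is the first test that is exact and distribution-free and also attains the power of the CLR test under weak instruments.

The method draws on several earlier ideas. Ranking a statistic among exchangeable copies follows Besag and Clifford (1989). The core plays the role of the focal units used to test for interference (Aronow 2012; Athey, Eckles and Imbens 2018), and Basse, Feller and Toulis (2019) showed that focal units may depend on the assignment. Zhang and Gao (2025) split samples adaptively for randomization tests, without looking at the assignments reserved for testing. Using an asymptotic p-value as a statistic is Beran's (1988) prepivoting. What is new is a focal set that contains nearly everyone while leaving the full randomization distribution available, together with the theorems on its power.

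\section{Framework: Notation, Assumptions, and Test Statistics}

\subsection{Notation and Assumptions}

There are $n$ individuals. The instrument $Z_i$ takes values $l=1,\ldots,L$, which we call arms, so there are $k=L-1$ instruments. If assigned to arm $l$, individual $i$ would receive treatment $D_i^{(l)}$ and have outcome $Y_i^{(l)}$. This notation assumes no interference. We observe $D_i=D_i^{(Z_i)}$ and $Y_i=Y_i^{(Z_i)}$, and write $\mathcal F$ for the collection of all potential values. The design assumption is
\begin{itemize}
\item[(A1)] Given $\mathcal F$, the vector $Z$ is uniform over assignments with $n_l$ individuals in arm $l$.
\end{itemize}
We use the proportional model of effects of Imbens and Rosenbaum (2005) and Kang et al.\ (2016, Section 5.1), and test
\[
H_0:\quad Y_i^{(l)}-\beta_0D_i^{(l)}\ \text{ does not depend on $l$, for each $i$.}
\]
The case $\beta_0=0$ is Fisher's hypothesis of no effect. Under $H_0$ the adjusted responses $R_i=Y_i-\beta_0D_i$ are fixed. The values $D_i^{(l)}$ are unrestricted. In particular, we assume neither monotonicity nor that the instrument has any effect on the treatment.

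\subsection{Test Statistics}

Let $H$ be an $L\times k$ matrix whose columns are orthonormal and orthogonal to $(\sqrt{n_1},\ldots,\sqrt{n_L})'$. Let $X$ be the $n\times k$ matrix whose $i$th row is row $Z_i$ of $H$ divided by $\sqrt{n_{Z_i}}$. Then $X'X=I$, and $X'y=H'(\sqrt{n_l}\,\bar y_l)_l$ is a vector of contrasts among the arm means of $y$. For a fixed vector $y$ with sample variance $s_y^2$, (A1) gives
\begin{equation}\label{e:perm}
E(X'y)=0,\qquad \mathrm{Cov}(X'y)=s_y^2I .
\end{equation}

Moreira's test uses a standardized contrast $S$ of the adjusted responses, and a standardized contrast $T$ of the treatments that has been made uncorrelated with $S$. Its statistic and p-value are given by
\begin{gather*}
\lambda(s,t)=\tfrac12\Big(|s|^2-|t|^2+\sqrt{(|s|^2-|t|^2)^2+4(s't)^2}\Big),\\
p_{\rm CLR}(s,t)=P\{\lambda(\xi,t)\ge\lambda(s,t)\},\qquad \xi\sim N(0,I_k).
\end{gather*}

\section{Inference for $\beta$ Using the Core Method}

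\subsection{The Core Method}

\begin{enumerate}
\item \emph{Cells.} Divide the individuals into cells $c=1,\ldots,C$, using only the adjusted responses, labels and pre-treatment covariates.
\item \emph{Tables.} Put $Z^{(0)}=Z$ and draw independent re-randomizations $Z^{(1)},\ldots,Z^{(B)}$ from the design. Let $N^{(b)}_{cl}$ count the individuals in cell $c$ whom $Z^{(b)}$ assigns to arm $l$.
\item \emph{Core.} Let $m_{cl}=\min_{0\le b\le B}N^{(b)}_{cl}$. From the individuals in cell $c$ who were actually assigned to arm $l$, choose $m_{cl}$ at random. The chosen individuals form the core.
\item \emph{Statistic.} Compute $t_b=t(N^{(b)},\text{core data})$ for $b=0,\ldots,B$. The core data consist of everyone's adjusted responses and covariates, together with the identity, $Z_i$ and $D_i$ of each core member. The function $t$ is arbitrary. It may use extra random numbers, either shared or drawn independently for each $b$.
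\item \emph{P-value.} Let $\hat p$ be the rank of $t_0$ among $t_0,\ldots,t_B$, counted from the largest with ties broken at random, divided by $B+1$.
\end{enumerate}
We call the test that rejects when $\hat p\le\alpha$ a \emph{core test}. The first stage is fitted only once, by any method. Throughout, a statistic with a zero denominator is set to zero.

\subsection{Exactness}

\begin{theorem}\label{t:exact}
Assume (A1) and $H_0$. For every $\mathcal F$, every $B\ge1$ and every choice of cells and statistic, $\hat p$ is uniform on $\{1/(B+1),\ldots,1\}$. The expected number of individuals outside the core is at most
\[
\sqrt{2nCL\log(B+1)} .
\]
\end{theorem}

All proofs are in the Supplementary Materials. When $\alpha(B+1)$ is an integer, the values $\beta_0$ with $\hat p>\alpha$ form a confidence set with coverage exactly $1-\alpha$ under the model of effects. As an example of the bound, take $n=330{,}000$, four arms, ten cells and $B=999$. The core then omits at most $4.1\%$ of the sample on average.

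The difference from sample splitting is that the tables count all $n$ individuals. Tables from different randomizations differ only by amounts of order $\sqrt n$, so a small group can account for all of the variation among them. The method withholds just such a group from the first stage.

\section{Comparison to Other Methods of Inference}

\subsection{Conditional Tests with a Fixed Number of Instruments}\label{s:fixed}

Let $\hat\sigma^2$ be the sample variance of $R$. Let $\hat\rho_l$ be the least squares slope of $D$ on $R$ in arm $l$, and let $\hat\omega^2$ be the mean squared residual from these regressions. The conventional statistics are
\[
S=X'R/\hat\sigma,\qquad T=X'W/\hat\omega,\qquad W_i=D_i-\hat\rho_{Z_i}(R_i-\bar R).
\]
To cover strong instruments, let $\overline{\mathbb R}{}^k$ be the compact space obtained by adding to $\mathbb R^k$ a point at infinity in each direction. A \emph{conditional p-value} is a continuous function $p:\mathbb R^k\times\overline{\mathbb R}{}^k\to[0,1]$ such that $p(\xi,t)$ is uniform for every $t$. The function $p_{\rm CLR}$ is one. Indeed, $\lambda$ extends continuously, with value $(s'u)^2$ at infinity in direction $u$, and $\lambda(\xi,t)$ has no atoms.

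The exact counterpart of $p(S,T)$ is as follows. Sort the $R_i$, breaking ties by label, and cut them into $C=\lceil n^{1/3}\rceil$ cells whose sizes differ by at most one. Let $a_c$ be the mean of $R$ in cell $c$. Compute $\rho_l^\circ$ and $\omega^\circ$ in the same way as $\hat\rho_l$ and $\hat\omega$, but from the core. Let $d^\circ_{cl}$ be the mean treatment of the core members in cell $c$ and arm $l$. Use $t_b=-p(S^{(b)},T^{(b)})$, where
\begin{align*}
S^{(b)}&=\frac1{\hat\sigma}H'\Big(n_l^{-1/2}\sum_cN^{(b)}_{cl}a_c\Big)_l,\\
T^{(b)}&=\frac1{\omega^\circ}H'\Big(n_l^{-1/2}\sum_cN^{(b)}_{cl}\{d^\circ_{cl}-\rho^\circ_l(a_c-\bar R)\}\Big)_l .
\end{align*}

\begin{theorem}\label{t:fixed}
Let $p$ be a conditional p-value, and let $B\to\infty$ with $B\le n$. Consider any sequence of distributions of the data such that
\begin{enumerate}
\item[(i)] $L$ is fixed and each $n_l/n$ has a positive limit;
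\item[(ii)] $n^{-1}\sum_i(R_i^4+D_i^4)$, $1/\hat\sigma$ and $1/\hat\omega$ are bounded in probability;
\item[(iii)] the laws of $(R,Z)$ are contiguous to a sequence of laws under which $Z$ is completely randomized independently of $R$.
\end{enumerate}
Then $\hat p-p(S,T)\to0$ in probability.
\end{theorem}

The two tests therefore have the same limiting power whenever the limit law of $p(S,T)$ has no atom at $\alpha$. Condition (iii) says that the alternative is local, and it does not involve the first stage. It holds under $H_0$. It also holds under random sampling when the laws of $R$ in the different arms are $n^{-1/2}$-perturbations of one law in a family that is differentiable in quadratic mean. With finite Fisher information, this covers the weak instrument sequences of Staiger and Stock (1997), local alternatives under strong instruments, and the cases in between. Effects may be heterogeneous under the alternative.

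\subsection{The CLR Test with Many Instruments}\label{s:many}

We next let $k$ grow, and measure power in the model for which the CLR test was designed. All arms have size $r=n/L$. Given $Z$, the pairs $(R_i,D_i)$ are independent Normal vectors with a common nonsingular covariance matrix. In arm $l$,
\[
E(D_i)=\pi_l,\qquad E(R_i)=\delta_l=\delta+(\beta-\beta_0)(\pi_l-\bar\pi).
\]
Write $\sigma^2=\mathrm{Var}(R_i)$, $\rho=\mathrm{Cov}(R_i,D_i)/\sigma^2$ and $\omega^2=\mathrm{Var}(D_i-\rho R_i)$. All parameters may vary with $n$. In this subsection $S$ and $T$ denote Moreira's statistics with the covariance known,
\[
S=X'R/\sigma\sim N(\mu_S,I),\qquad T=X'(D-\rho R)/\omega\sim N(\mu_T,I).
\]
They are independent, and $\mu_S$ and $\mu_T$ are collinear.

The core test does not know the covariance. Round $R_i$ to the nearest point $x_i$ of the grid $\{j\eta:|j|\le\eta^{-2}\}$, and use the rounded values as cells. Put $S^{(b)}=X_b'x/s_x$, where $X_b$ is the matrix $X$ for $Z^{(b)}$. This depends on $Z^{(b)}$ only through its table. Let $m_*$ be the smallest number of core members in any arm, and keep $m_*$ core members from each arm at random. On this subsample, form the contrast matrix $X^\circ$ and regress $D$ on $R$ and the arm indicators, obtaining the slope $\rho^\circ$ and the residual standard deviation $\omega^\circ$. Use
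\[
T^\circ=X^{\circ\prime}(D-\rho^\circ R)/\omega^\circ,\qquad t_b=\lambda(S^{(b)},T^\circ).
\]

\begin{theorem}\label{t:many}
Suppose that $\sigma$, $1/\sigma$ and $\delta$ are bounded, that $|\mu_S|^2=O(\sqrt k)$, and that $\max_l|\delta_l-\delta|\to0$. Let $\eta\to0$ with $\eta^2r/\log n\to\infty$, and let $B\to\infty$ with $B\le n$. Then, whatever the size of $\mu_T$,
\[
\hat p-p_{\rm CLR}(S,T)\to0\quad\text{in probability},
\]
and for each $\alpha\in(0,1)$ the difference between the powers of the two tests tends to zero.
\end{theorem}

A suitable $\eta$ exists whenever $k\log n=o(n)$. The condition on $\mu_S$ describes the range of interest, since the Anderson--Rubin test already has power tending to one when $|\mu_S|^2/\sqrt k\to\infty$. Within this range, the gain over earlier exact tests can be as large as possible.

\begin{corollary}\label{c:gain}
Suppose in addition that $k\to\infty$, $|\mu_S|^2\to h<\infty$ and $|\mu_T|^2/k\to\kappa\in(0,\infty)$. The limiting power of the core test is that of a $\chi^2_1$ test with noncentrality $h\kappa/(1+\kappa)$. Every level-$\alpha$ test that depends only on $(R,Z)$ has limiting power at most $\alpha$, averaged over the common direction of $\mu_S$ and $\mu_T$.
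\end{corollary}

For comparison, suppose that $T$ is computed from a fraction $f$ of the sample, and that the statistic $S$ from the remainder is projected on it. The same calculation gives noncentrality $h(1-f)f\kappa/(1+f\kappa)$. The best $f$ retains a share $(1+\kappa)/(1+\sqrt{1+\kappa})^2$ of the noncentrality of the core test. This share is $34\%$ at $\kappa=1$ and tends to $25\%$ as $\kappa\to0$.

\subsection{All Other Similar Tests}

Could some different exact test make better use of the first stage? We answer this when the adjusted response takes finitely many values $c=1,\ldots,C$, as with a binary or ordinal outcome and $\beta_0=0$. These values are the cells. The variable $D$ may now lie in any standard Borel space, so it can include doses, covariates and other post-assignment measurements.

Let $P=(P_1,\ldots,P_L)$, and suppose the pairs $(R_i,D_i)$ in arm $l$ are independent draws from $P_l$. A test $\psi$ is \emph{similar} if $E_P\psi=\alpha$ whenever $R$ has the same law in all arms. Every test with rejection probability $\alpha$ for all $\mathcal F$ satisfying $H_0$ is similar, as one sees by averaging over $\mathcal F$. By continuity of power, so is every unbiased level-$\alpha$ test.

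\begin{theorem}\label{t:complete}
Let $\psi$ be a similar test for arm sizes $n_1,\ldots,n_L$. Let $0<\epsilon\le1/4$, let $\alpha(B+1)$ be a positive integer, and take arm sizes $n_l'\ge(1+4\epsilon)n_l$ with total $n'$. There is a single core test for the arm sizes $n'_l$ such that, for every $P$,
\[
P(\hat p\le\alpha)\ \ge\ E_P\psi-\frac1{\alpha\sqrt B}-\frac{5BCL}{\alpha}\exp\Big(-\frac{\epsilon^2\mu}{12}\Big).
\]
Here $\mu=(\min_ln_l)(\min_cq_c)$, and $q_c=\sum_l(n_l'/n')P_l(R=c)$ is the pooled probability of response $c$.
\end{theorem}

Suppose that $C$ and $L$ are fixed, that the $n_l/n$ and $q_c$ are bounded below, and that $B$ is of order $n$. Then $O(\sqrt{n\log n})$ additional individuals reduce the loss of power to $O(n^{-1/2})$, uniformly in $P$ and $\psi$. More generally, a vanishing fraction of additional individuals suffices whenever $\mu/\log n\to\infty$, even if $C$ and $L$ grow. The bound does not depend on the dimension of $D$. It supplies, for tests that use the first stage, a counterpart to the uniqueness result of Imbens and Rosenbaum.

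\section{Extensions}

\subsection{Strata and Multi-Site Trials}

If randomization is within strata, nest the cells within strata and re-randomize according to the design. The proof of Theorem~\ref{t:exact} is unchanged. With a fixed number of strata, each satisfying the conditions of Theorem~\ref{t:fixed}, compute the statistics within each stratum and stack them. The proof of that theorem then applies stratum by stratum. A multi-site trial with a binary instrument can thus weight its sites by their observed compliance and remain exact.

\subsection{Alternative Scores and Covariate Adjustment}

In Section~\ref{s:fixed}, the $R_i$ may be replaced by any scores computed from the adjusted responses and covariates, such as Normal scores of ranks or regression residuals. Exactness is retained, and Theorem~\ref{t:fixed} applies when the scores satisfy its conditions.

\subsection{Heterogeneous Effects}

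Our finite-sample guarantee concerns $H_0$, and not the weaker hypothesis that the adjusted responses have equal means across arms. Asymptotic protection for the weaker hypothesis is easily added. Let $p'$ be any p-value that is asymptotically valid for it and satisfies $p'-p(S,T)\to0$ in the setting of Theorem~\ref{t:fixed}. Then $\max(\hat p,p')$ is valid in finite samples under $H_0$, is asymptotically valid wherever $p'$ is, and has the same local power.

\section{Discussion}

With several instruments, analysts have had to choose between the exactness of randomization inference and the power of conditional tests. The core method provides both. For discrete responses, it also captures essentially all of the power that any similar test can have.

The method relies on the absence of interference in the treatment received, and some such assumption is necessary. If $D$ could depend arbitrarily on the whole assignment vector, then for any valid test $\psi$ the test $\sup_D\psi(Z,R,D)$ would also be valid, and the first stage could not help.

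Theorems~\ref{t:fixed} and~\ref{t:many} are asymptotic, and we have not studied small-sample power numerically. The test is exact at every sample size, but the core is small when the table is sparse. It remains open whether the power of the CLR test can be attained exactly with arms of bounded size, and whether Theorem~\ref{t:complete} extends to continuous responses or to valid tests that are not similar.

\appendix
\section{Supplementary Materials}

\subsection{Preliminaries}

We use two standard results. First, if $N$ is hypergeometric or a sum of independent Bernoulli variables, with mean $\mu$, then
\begin{equation}\label{e:mgf}
Ee^{sN}\le\exp\{\mu(e^s-1)\}\qquad\text{for all real }s
\end{equation}
(Hoeffding 1963). This gives Bernstein's inequality and, for $0\le x\le1$, the Chernoff bounds $P\{N\le(1-x)\mu\}\le e^{-x^2\mu/2}$ and $P\{N\ge(1+x)\mu\}\le e^{-x^2\mu/3}$.

Second, let $\pi$ be a uniform permutation and suppose that $\sum_ic_{i\pi(i)}$ has variance $v^2$. After standardization, its Kolmogorov distance from $N(0,1)$ is at most a constant times $\max_{ij}|c_{ij}|/v$ (Bolthausen 1984).

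The next lemma is a form of the two-permutation argument of Hoeffding (1952).

\begin{lemma}\label{l:mc}
Let $U_0,\ldots,U_B\in[0,1]$ with $B\to\infty$. Suppose that $U_1,\ldots,U_B$ are exchangeable and that $(U_1,U_2)$ converges in law to a pair of independent uniforms. Then the rank of $U_0$ from the smallest, divided by $B+1$, is $U_0+o_p(1)$, however ties are broken.
\end{lemma}

\begin{proof}
At each $u$, the empirical distribution function of $U_1,\ldots,U_B$ has mean tending to $u$ and second moment tending to $u^2$. By monotonicity it converges to the identity uniformly, in probability.
\end{proof}

\subsection{Proof of Theorem~\ref{t:exact}}

Under $H_0$ the cells are fixed, so the tables $N^{(0)},\ldots,N^{(B)}$ are independent and identically distributed. Let $K_{cl}$ be the set of core members in cell $c$ and arm $l$, and let $K=(K_{cl})$.

Condition on all the tables. The law of $Z$, and hence that of $K$, is invariant under permutations of individuals within cells. These permutations act transitively on the families of disjoint sets with $K_{cl}$ contained in cell $c$ and $|K_{cl}|=m_{cl}$. Thus $K$ is uniform over such families. Its conditional law depends on the tables only through $m$, which is symmetric in them. It follows that the tables are exchangeable given $K$.

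For $i\in K_{cl}$ we have $Z_i=l$ and $D_i=D_i^{(l)}$, so the core data are determined by $K$ and $\mathcal F$. Hence $t_0,\ldots,t_B$ are exchangeable and $\hat p$ is uniform.

Let $\mu_{cl}=EN^{(b)}_{cl}$. By \eqref{e:mgf}, $E\exp\{s(\mu_{cl}-N^{(b)}_{cl})\}\le\exp(\mu_{cl}s^2/2)$ for $s\ge0$. The usual bound for a maximum then gives $E(\mu_{cl}-m_{cl})\le\{2\mu_{cl}\log(B+1)\}^{1/2}$. Sum over the entries, using $\sum\mu_{cl}=n$ and the Cauchy--Schwarz inequality. \qed

\subsection{Proof of Theorem~\ref{t:fixed}}

Let $c(i)$ be the cell of individual $i$, put $x_i=a_{c(i)}$, and let $\mu_{cl}$ be $n_l/n$ times the size of cell $c$. Each $\mu_{cl}$ is of order $n^{2/3}$.

\medskip\noindent\emph{Step 1: reduction to fixed data.}
Suppose $n^{-1}\sum R_i^4\le M$. The cells contained in $[-u,u]$ have ranges that sum to at most $2u$, so they contribute at most $8u^2/C$ to $n^{-1}\sum(R_i-x_i)^2$. The other cells hold a fraction at most $M/u^4+4/C$ of the individuals, and contribute at most $\{M(M/u^4+4/C)\}^{1/2}$. Taking $u=C^{1/4}$ gives $n^{-1}\sum(R_i-x_i)^2\le\epsilon_n$, where $\epsilon_n\to0$ depends only on $M$.

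If $Z$ is completely randomized independently of $R$, then \eqref{e:perm} and the Chernoff bounds show that $S=O_p(1)$ and that
\begin{equation}\label{e:good}
|X'(R-x)|\le\epsilon_n^{1/4},\qquad\max_{c,l}|N^{(0)}_{cl}/\mu_{cl}-1|\le n^{-1/4}
\end{equation}
hold on $\{n^{-1}\sum R_i^4\le M\}$, apart from an event of vanishing probability. By contiguity the same is true under the given laws. It therefore suffices to treat an arbitrary fixed sequence of data sets that satisfies \eqref{e:good} and has $|S|$ and the quantities in (ii) bounded by $M$. Only the re-randomizations and the choice of the core are now random.

For such data, the mean and variance of $R$ in each arm differ from the pooled values by $o(1)$. In particular, the $\hat\rho_l$ are bounded.

\medskip\noindent\emph{Step 2: replacing core quantities.}
With probability tending to one, all $B+1$ tables satisfy the second bound in \eqref{e:good}. Then $m_{cl}/N^{(0)}_{cl}=1-O(n^{-1/4})$ uniformly. Since fourth moments are bounded, deleting $o(n)$ individuals changes first and second moments by $o(1)$. Hence $\rho_l^\circ-\hat\rho_l\to0$ and $\omega^\circ/\hat\omega\to1$ in probability.

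Let $\bar D_{cl}$ and $s^2_{cl}$ be the mean and variance of $D$ over all individuals observed in entry $(c,l)$. Given the tables, the $d^\circ_{cl}$ are independent, with means $\bar D_{cl}$ and variances $(1/m_{cl}-1/N^{(0)}_{cl})s_{cl}^2$. The conditional variance of $n_l^{-1/2}\sum_cN^{(b)}_{cl}(d^\circ_{cl}-\bar D_{cl})$ is therefore
\[
O(n^{-1/4})\,n^{-1}\sum_cN^{(0)}_{cl}s^2_{cl}=o(1).
\]
Define
\[
g_{cl}=\bar D_{cl}-\hat\rho_l(a_c-\bar R),\qquad V_l^{(b)}=n_l^{-1/2}\sum_cN^{(b)}_{cl}g_{cl}.
\]
The vector with entries $n_l^{-1/2}\sum_cN^{(b)}_{cl}(a_c-\bar R)$ equals $\hat\sigma HS^{(b)}=O_p(1)$. Consequently
\begin{equation}\label{e:TV}
\omega^\circ T^{(b)}=H'V^{(b)}+o_p(1),\qquad b=0,1,2.
\end{equation}
Since $\bar x=\bar R$, the vector $(\sqrt{n_l}(\bar R_l-\bar x_l))_l$ equals $HX'(R-x)=o(1)$. Thus $S^{(0)}=S+o(1)$ and $H'V^{(0)}=\hat\omega T+o(1)$. Uniform continuity of $p$ on compact subsets of $\mathbb R^k\times\overline{\mathbb R}{}^k$ gives
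\begin{equation}\label{e:obs}
p(S^{(0)},T^{(0)})=p(S,T)+o_p(1).
\end{equation}

\medskip\noindent\emph{Step 3: the re-randomized statistics.}
Let $v=EV^{(1)}$. The vectors $(S^{(b)},V^{(b)}-v)$, $b=1,2$, are independent linear permutation statistics. Their summands are $O(n^{-1/4})$, because $\max_i(|R_i|+|D_i|)=O(n^{1/4})$. Their covariance matrices are bounded, by \eqref{e:good} and Jensen's inequality. Along a subsequence they converge to Gaussian vectors, by Bolthausen's bound and the Cram\'er--Wold device. Also $\mathrm{Cov}(S^{(1)})=(s_x^2/\hat\sigma^2)I\to I$.

Under complete randomization, the covariance of $V_l^{(1)}$ with a coordinate of $S^{(1)}$ is a bounded multiple of
\begin{align*}
\frac1n\sum_i(x_i-\bar R)g_{c(i)l}
&=\frac1{n_l}\sum_{i:Z_i=l}(x_i-\bar R)\{D_i-\hat\rho_l(x_i-\bar R)\}+o(1)\\
&=\frac1{n_l}\sum_{i:Z_i=l}(R_i-\bar R_l)\{D_i-\hat\rho_l(R_i-\bar R_l)\}+o(1).
\end{align*}
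The first equality uses \eqref{e:good}. The last sum is zero by the definition of $\hat\rho_l$. Hence the limits of $S^{(1)}$ and $S^{(2)}$ are independent standard Normal vectors, independent of the limit of $(V^{(1)}-v,V^{(2)}-v)$.

Pass to a further subsequence on which $\hat\omega$ converges and $H'v$ converges in $\overline{\mathbb R}{}^k$. By \eqref{e:TV}, $(T^{(1)},T^{(2)})$ converges jointly with $(S^{(1)},S^{(2)})$, and the two limits are independent. So the variables $p(S^{(b)},T^{(b)})$, $b=1,2$, converge to independent uniforms. Every subsequence has a further subsequence with this property. Lemma~\ref{l:mc} and \eqref{e:obs} finish the proof. \qed

\subsection{Proof of Theorem~\ref{t:many} and Corollary~\ref{c:gain}}

We condition on $Z$. Put $\theta=|\mu_T|^2$ and $\phi=\sqrt{k+\theta}$, and note that $k=o(n)$. Let $S_0^*=S$. We will construct standard Normal vectors $S_1^*$ and $S_2^*$, independent of each other and of $T$, such that for $b=0,1,2$,
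\begin{align}
|T^\circ|^2-|T|^2&=o_p(\sqrt k+\theta),\label{e:a}\\
|S^{(b)}|^2-|S_b^*|^2&=o_p(\sqrt k),\label{e:b}\\
S^{(b)\prime}T^\circ-S_b^{*\prime}T&=o_p(\phi+|S_b^{*\prime}T|).\label{e:c}
\end{align}

\medskip\noindent\emph{Step 1: the size of the core.}
Apply Bernstein's inequality to the observed table, and to the other tables given $R$. With probability tending to one, every entry of every table is within $O(\sqrt{\mu\log n}+\log n)$ of its mean $\mu$. Summed over the $C=O(\eta^{-2})$ cells of an arm, these bounds total $O(\sqrt{Cr\log n}+C\log n)=o(r)$. The laws of $R$ in any two arms are at total variation distance $o(1)$. So the mean vector of each observed column is within $o(r)$, in $\ell_1$, of the mean vector of a re-randomized column. It follows that $\max_l\sum_c(N^{(0)}_{cl}-m_{cl})=o_p(r)$. Hence $\gamma=(m_*/r)^{1/2}\to1$ in probability.

\medskip\noindent\emph{Step 2: the first stage.}
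The retained subsample is selected using only $R$, $Z$ and auxiliary randomness. The vector $D-\rho R$ is independent of these given $Z$. Comparing subsample means with arm means gives
\[
\tilde T:=X^{\circ\prime}(D-\rho R)/\omega=\gamma T+\sqrt{1-\gamma^2}\,\zeta,
\]
where $\zeta\sim N(0,I)$ is independent of $T$, of $R$, of the re-randomizations and of the selection. Therefore
\[
|\tilde T|^2-|T|^2=(1-\gamma^2)(|\zeta|^2-|T|^2)+2\gamma\sqrt{1-\gamma^2}\,T'\zeta=o_p(\sqrt k+\theta).
\]
Let $\bar R_l^\circ$ be the mean of $R$ among the retained members of arm $l$. By the Cauchy--Schwarz inequality,
\[
\sum_lm_*(\bar R_l^\circ-\delta)^2\le\frac{2r^2}{m_*}\sum_l(\bar R_l-\delta)^2+\frac{2(r-m_*)}{m_*}\sum_i(R_i-\delta)^2=o_p(n).
\]
Thus $|X^{\circ\prime}R|=o_p(\sqrt n)$, and the within-arm sum of squares of $R$ in the subsample is $n\sigma^2\{1+o_p(1)\}$. Normal regression theory gives $(\rho^\circ-\rho)/\omega=O_p(n^{-1/2})$ and $\omega^\circ/\omega=1+O_p(n^{-1/2})$. Hence
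\[
T^\circ=\{1+O_p(n^{-1/2})\}(\tilde T+z),\qquad|z|=o_p(1).
\]
This proves \eqref{e:a}, because $k/\sqrt n=o(\sqrt k)$. Step 3 shows that $|S^{(b)}|=O_p(\sqrt k)$, so we also obtain
\begin{equation}\label{e:d}
S^{(b)\prime}T^\circ=\{1+o_p(1)\}S^{(b)\prime}T+o_p(\sqrt k).
\end{equation}

\medskip\noindent\emph{Step 3: rounding.}
Write $R=ER+\sigma\varepsilon$, $e=x-R$ and $\tilde S_b=X_b'R/\sigma$. Then $\max_iEe_i^4\to0$. The derivative of $Ee_i$ with respect to the mean of $R_i$ is $E(e_i\varepsilon_i)/\sigma$, which tends to zero uniformly over bounded means. So the vector $Ee$, once centered, has norm $o(|\mu_S|)$. The centered vector $ER$ has norm $\sigma|\mu_S|$.

Condition on $X_b$ and let $\Pi=X_bX_b'$. This projection annihilates constants, has all diagonal entries equal to $k/n$, and has squared Frobenius norm $k$. In the identity $x'\Pi x-R'\Pi R=e'\Pi(2R+e)$, split each vector into its mean and its centered part. The terms that involve a mean are $o(|\mu_S|^2)+o_p(|\mu_S|)=o_p(\sqrt k)$. The remaining bilinear form has variance $o(k)$ and mean $k(v-\sigma^2)$, where $v=n^{-1}\sum_i\mathrm{Var}(x_i)=\sigma^2+o(1)$. Also $s_x^2=v+O_p(n^{-1/2})$. Since $|\tilde S_b|^2-k=O_p(\sqrt k)$, we conclude that
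\begin{equation}\label{e:e}
|S^{(b)}|^2-k=\frac{\sigma^2}{s_x^2}(|\tilde S_b|^2-k)+o_p(\sqrt k)=|\tilde S_b|^2-k+o_p(\sqrt k).
\end{equation}

Next, $S^{(b)\prime}T=(\sigma\tilde S_b'T+T'X_b'e)/s_x$. For $b=1,2$, equation \eqref{e:perm} gives $T'X_b'e=o_p(\phi)$. For $b=0$, independence of $T$ and $e$ gives $T'X'e=o_p(\phi)+o(|\mu_S||\mu_T|)$. By collinearity, $|\mu_S||\mu_T|=|S'T|+O_p(\phi)$. In all three cases,
\begin{equation}\label{e:f}
S^{(b)\prime}T-\tilde S_b'T=o_p(\phi+|\tilde S_b'T|).
\end{equation}
As $\tilde S_0=S$, equations \eqref{e:d}--\eqref{e:f} prove \eqref{e:b} and \eqref{e:c} for $b=0$.

\medskip\noindent\emph{Step 4: two re-randomizations.}
Let $b\in\{1,2\}$. By \eqref{e:perm}, the vector $X_b'ER/\sigma$ has expected squared norm $k|\mu_S|^2/(n-1)=o(\sqrt k)$, and its inner product with $T$ is $o_p(\phi)$. We may therefore replace $\tilde S_b$ by $X_b'\varepsilon$ in \eqref{e:e} and \eqref{e:f}.

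Put $S_1^*=X_1'\varepsilon$, $\Gamma=X_2'X_1$ and $\Lambda=(I-\Gamma\Gamma')^{1/2}$. Given $X_1$ and $X_2$, enlarging the probability space if necessary, we can write $X_2'\varepsilon=\Gamma S_1^*+\Lambda S_2^*$ with $S_2^*$ a standard Normal vector independent of $S_1^*$ and $T$. Then $|X_2'\varepsilon|^2-|S_2^*|^2$ has conditional mean zero and variance $4k-4\|\Lambda\|_F^2=4\|\Gamma\|_F^2$. For a fixed unit vector $u$, the conditional variance of $u'(X_2'\varepsilon-S_2^*)$ is $2-2u'\Lambda u\le2|\Gamma'u|^2$. By \eqref{e:perm},
\[
E\|\Gamma\|_F^2=\frac{k^2}{n-1}=o(k),\qquad E|\Gamma'u|^2=\frac k{n-1}=o(1).
\]
Taking $u=T/|T|$ proves \eqref{e:b} and \eqref{e:c} for $b=1,2$.

\medskip\noindent\emph{Step 5: the p-values.}
Let $F_T$ be the distribution function of $\lambda(\xi,T)$ given $T$. It is continuous and strictly increasing on $[0,\infty)$. We claim that
\begin{equation}\label{e:g}
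F_T(t_b)-F_T\{\lambda(S_b^*,T)\}=o_p(1),\qquad b=0,1,2.
\end{equation}
By passing to subsequences, it suffices to consider two cases.

\emph{Case 1: $\theta=O(\sqrt k)$.} Here $S_b^{*\prime}T=O_p(\sqrt k)$, so the errors in \eqref{e:a}--\eqref{e:c} are all $o_p(\sqrt k)$. Since $\lambda$ is Lipschitz in $(|s|^2,|t|^2,s't)$, we have $t_b-\lambda(S_b^*,T)=o_p(\sqrt k)$.

Write $q=|T|^2$, $y=(\xi'T)^2/q$ and $w=|\xi|^2-y$. Given $T$, the variables $y$ and $w$ are independent $\chi^2_1$ and $\chi^2_{k-1}$, and
\[
\frac{\partial\lambda}{\partial y}=\frac12\Big(1+\frac{y+w+q}{\sqrt{(y+w-q)^2+4yq}}\Big)\ge1 .
\]
If $y\le M$ and both $|w-k|$ and $|q-k|$ are at most $M\sqrt k$, this derivative is at least $c_M\sqrt k$ for some $c_M>0$. So, when $|q-k|\le M\sqrt k$, the mass that $F_T$ gives to any interval of length $\epsilon\sqrt k$ is at most
\[
P(y>M)+P(|w-k|>M\sqrt k)+\sqrt{\epsilon/c_M}.
\]
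Since $q-k=O_p(\sqrt k)$, letting $\epsilon\to0$ and then $M\to\infty$ proves \eqref{e:g}.

\emph{Case 2: $\theta/\sqrt k\to\infty$.} Here $|T|^2-|S_b^*|^2=\theta\{1+o_p(1)\}$ and $S_b^{*\prime}T=o_p(\theta)$. By \eqref{e:a}--\eqref{e:c}, the same holds for $(S^{(b)},T^\circ)$. Expanding the square root in $\lambda$ gives
\[
\frac{\theta\,\lambda(S_b^*,T)}{|T|^2}=\ell_b^2\{1+o_p(1)\},\qquad\frac{\theta\,t_b}{|T|^2}=\tilde\ell_b^{\,2}\{1+o_p(1)\},
\]
where $\ell_b=S_b^{*\prime}T/|T|$ and $\tilde\ell_b=S^{(b)\prime}T^\circ/|T|$. Let $G_1$ be the $\chi_1^2$ distribution function. The first expansion, with $b=1$, shows that $\sup_x|F_T(x|T|^2/\theta)-G_1(x)|=o_p(1)$. Since $|T|/\phi\to1$, equation \eqref{e:c} gives $\tilde\ell_b-\ell_b=o_p(1+|\ell_b|)$. Both terms in \eqref{e:g} are therefore $G_1(\ell_b^2)+o_p(1)$.

Now apply Lemma~\ref{l:mc} to $U_b=1-F_T(t_b)$. The variables $F_T\{\lambda(S_b^*,T)\}$, $b=1,2$, are independent uniforms, so $\hat p=p_{\rm CLR}(S,T)+o_p(1)$.

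\medskip\noindent\emph{Step 6: power.}
It remains to check that $p_{\rm CLR}(S,T)$ has no limiting atom at $\alpha$. Given $T$, we have $\ell_0\sim N(a,1)$ with $a=\mu_S'T/|T|$. This settles Case 2.

For Case 1 we use the following fact. Average $N(\mu,I_d)$ over all directions of $\mu$. The likelihood ratio of this mixture against $N(0,I_d)$ has second moment
\begin{equation}\label{e:mix}
E\exp(|\mu|^2u_1)\le\exp\{|\mu|^4/(2d)\},
\end{equation}
where $u$ is uniform on the unit sphere. Hence, given $T$, the likelihood ratio of $(\ell_0,|S|^2-\ell_0^2)$ against its null law has second moment at most $\exp[a^2+|\mu_S|^4/\{2(k-1)\}]$. The second term is absent if $k=1$. In Case 1 this bound is $O_p(1)$. The p-value is a function of this pair and $T$, and is uniform under the null law. By the Cauchy--Schwarz inequality, $P(|p_{\rm CLR}-\alpha|\le\epsilon\mid T)\le\sqrt\epsilon\,O_p(1)$. This proves the theorem.

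The corollary falls under Case 2, with $a^2\to h\kappa/(1+\kappa)$ in probability. This gives its first claim. By \eqref{e:mix} with $d=k$, the law of $(R,Z)$ averaged over directions is at total variation distance $o(1)$ from the null law with the same $\sigma$ and $\delta$. This gives the second. \qed

\subsection{Proof of Theorem~\ref{t:complete}}

The core statistic will run $\psi$ on data sets assembled from a table and from treatments observed in the core. The main step is to show that a similar test has rejection probability close to $\alpha$ even conditionally on these treatments.

Index the $J=CL$ entries of a table by $e$. Let $w$ be a distribution on finitely many tables $\nu$, such that each $\nu_e$ satisfies \eqref{e:mgf} with mean $\mu_e$. Put $\mu_0=\min_e\mu_e$ and assume $\mu_0>0$. For each $\nu$, let $\psi_\nu$ be a $[0,1]$-valued function with $\nu_e$ arguments of type $e$, symmetric within each type. Given laws $Q=(Q_e)$, write $E_Q$ for expectation when the arguments are independent and those of type $e$ have law $Q_e$.

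Say that $\nu$ \emph{fits} if $\nu_e\le(1+\epsilon)\mu_e$ for all $e$. Fill urn $e$ with $u_e=\lceil(1+2\epsilon)\mu_e\rceil$ independent draws from $Q_e$. For a table that fits, let $\bar\psi_\nu$ be the average of $\psi_\nu$ over all ways of taking its arguments from the urns without replacement. Put
\[
G=\sum_{\nu\text{ fits}}w(\nu)\bar\psi_\nu .
\]

\begin{lemma}\label{l:urn}
Let $0<\epsilon\le1/4$. If $\sum_\nu w(\nu)E_Q\psi_\nu=\alpha$ for every $Q$, then for every $Q$,
\[
\|G-\alpha\|_2\le(J+2)\exp(-\epsilon^2\mu_0/6).
\]
\end{lemma}

\begin{proof}
Fix $Q$. For a multi-index $j=(j_e)$, write $|j|=\sum_ej_e$ and $\binom\nu j=\prod_e\binom{\nu_e}{j_e}$. The decomposition of Hoeffding (1948) expresses $\psi_\nu$ as a sum of orthogonal terms, one for each subset of its arguments. A subset with $j_e$ arguments of type $e$ has a kernel $h_{\nu j}$ that is symmetric within types and centered in each argument. With $a_{\nu j}=\binom\nu j^{1/2}h_{\nu j}$, orthogonality gives
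\begin{equation}\label{e:pars}
\sum_j\|a_{\nu j}\|^2=E_Q\psi_\nu^2\le1 .
\end{equation}

Replace $dQ_e$ by $(1+s_ef_e)\,dQ_e$, where $f_e$ is bounded with mean zero and $s_e$ is small. The hypothesis becomes the polynomial identity
\[
\sum_j\Big(\prod_es_e^{j_e}\Big)\Big\langle\sum_\nu w(\nu)\binom\nu jh_{\nu j},\ \bigotimes_ef_e^{\otimes j_e}\Big\rangle=\alpha .
\]
By polarization, these tensors span a dense subspace of the symmetric centered kernels. Hence
\begin{equation}\label{e:cancel}
\sum_\nu w(\nu)\binom\nu jh_{\nu j}=\alpha\,1\{j=0\}.
\end{equation}

A given subset of the urns with type counts $j$ is included among the arguments of $\psi_\nu$ with probability $\Lambda_{\nu j}=\binom\nu j/\binom uj$. We use the same formula to define $\Lambda_{\nu j}$ when $\nu$ does not fit. There are $\binom uj$ such subsets, so
\[
\|G-\alpha\|_2^2=\sum_{j\le u}\Big\|\sum_{\nu\text{ fits}}w(\nu)\Lambda_{\nu j}^{1/2}a_{\nu j}-\alpha1\{j=0\}\Big\|^2 .
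\]
Split this sum at $j_0=\epsilon\mu_0$.

\emph{High degrees.} If $|j|>j_0$ and $\nu$ fits, then
\[
\Lambda_{\nu j}\le\Big(\frac{1+\epsilon}{1+2\epsilon}\Big)^{|j|}\le e^{-\epsilon j_0/3}.
\]
By Minkowski's inequality and \eqref{e:pars}, these terms have total norm at most $e^{-\epsilon^2\mu_0/6}$.

\emph{Low degrees.} If $|j|\le j_0$, equation \eqref{e:cancel} lets us replace the expression inside the norm by minus the sum over tables that do not fit. By Minkowski's inequality, \eqref{e:pars} and the Cauchy--Schwarz inequality, these terms have total norm at most
\[
\big\{w(\nu\text{ does not fit})\big\}^{1/2}\Big\{E_w\max_{|j|\le j_0}\Lambda_{\nu j}\Big\}^{1/2}.
\]
The Chernoff bound gives $w(\nu\text{ does not fit})\le Je^{-\epsilon^2\mu_0/3}$. Put $y_e=\nu_e/\{(1+\epsilon)\mu_e\}$. Since $u_e-j_0\ge(1+\epsilon)\mu_e$,
\[
\Lambda_{\nu j}\le\prod_ey_e^{j_e}\le1+\sum_e\exp\{j_0(y_e-1)\}.
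\]
Let $s=j_0/\{(1+\epsilon)\mu_e\}$, so that $s\le\epsilon$. By \eqref{e:mgf},
\[
E_we^{j_0y_e}=E_we^{s\nu_e}\le\exp\{\mu_es(1+s)\}\le e^{j_0}.
\]
The expected maximum is thus at most $J+1$, and the low degrees have norm at most $(J+1)e^{-\epsilon^2\mu_0/6}$. Adding the two bounds proves the lemma.
\end{proof}

\noindent\emph{The statistic.}
Let $\hat q_c$ be the fraction of the $n'$ individuals with $R=c$. Put $\mu_{cl}=n_l\hat q_c$, and define $u_{cl}$ and fitting as above. Call a table $N$ \emph{full} if $N_{cl}\ge u_{cl}$ in every entry. If the core has at least $u_{cl}$ members in every entry, choose $u_{cl}$ of them at random and put their values of $D$ in urn $(c,l)$. The urns are shared by all $b$.

For each $b$, draw a subtable $\nu^{(b)}$ by sampling $n_l$ of the $n_l'$ counts in column $l$ of $N^{(b)}$ without replacement. Define $t_b$ as follows.
\begin{itemize}
\item If $N^{(b)}$ is not full or $\nu^{(b)}$ does not fit, set $t_b=2$.
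\item Otherwise, if the core is too small to fill the urns, set $t_b=0$.
\item Otherwise, assemble in random order a data set with table $\nu^{(b)}$, drawing its values of $D$ from the urns without replacement. Set $t_b=1$ if $\psi$ rejects on this data set and $t_b=0$ if not.
\end{itemize}
This is a core test, and it does not depend on $P$.

\medskip\noindent\emph{Applying the lemma.}
Given $\hat q$, the subtables $\nu^{(1)},\ldots,\nu^{(B)}$ are independent with a common law $w$. Each is the table of a complete randomization of a random subset of $n$ individuals. Its entries are therefore hypergeometric with means $\mu_{cl}$. Let $\psi_\nu$ be the test $\psi$ averaged over orderings of a data set with table $\nu$.

Fix any family $Q=(Q_{cl})$ of conditional laws for $D$. Similarity gives $E\psi=\alpha$ for every common law of $R$. By completeness of the multinomial family, $\psi$ has expectation $\alpha$ given the total count of each response. Since $w$ is a mixture over these totals, the hypothesis of Lemma~\ref{l:urn} holds.

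\medskip\noindent\emph{Power.}
Now let $Q_{cl}$ be the law of $D$ given $R=c$ under $P_l$, chosen arbitrarily if $P_l(R=c)=0$. The core is selected without reference to $D$. For the analysis only, complete any short urn with fictitious independent draws from $Q_{cl}$. Given $\hat q$, the urns then consist of independent draws and are independent of all tables and subtables.

For $b\ge1$, let $\tau_b$ indicate that $\nu^{(b)}$ fits and that $\psi$ rejects on the data set assembled from these urns. Given $\hat q$ and the urns, $A=\sum_{b\ge1}\tau_b$ is Binomial$(B,G)$. Let $\tau_0$ indicate that $\psi$ rejects on the data set assembled from $\nu^{(0)}$, using further fictitious draws if needed. That data set has exactly the law of a sample from $P$ with arm sizes $n_l$. Hence $P(\tau_0=1)=E_P\psi$.

Let $\mathcal E$ be the event that, for every $b\ge1$, the table $N^{(b)}$ is full and $\nu^{(b)}$ fits. Since $E(N^{(b)}_{cl}\mid\hat q)\ge(1+4\epsilon)\mu_{cl}$, the Chernoff bounds give
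\[
P(\mathcal E^c\mid\hat q)\le BJ\big(e^{-\epsilon^2\mu_0}+e^{-\epsilon^2\mu_0/3}\big)\le2BJe^{-\epsilon^2\mu_0/3}.
\]
Suppose that $\mathcal E$ occurs and $\tau_0=1$. If $t_0=2$, the core test rejects. Otherwise all $B+1$ tables are full, so the core fills the urns and $t_b=\tau_b$ for every $b$. With ties broken at random, the test then fails to reject with probability
\[
\frac{\{A+1-\alpha(B+1)\}_+}{A+1}\le\frac{|A-\alpha B|+1}{\alpha(B+1)}.
\]
We have $E(|A-\alpha B|\mid\hat q)\le\sqrt B/2+B\|G-\alpha\|_2$, and $(\sqrt B/2+1)/(B+1)\le B^{-1/2}$. Lemma~\ref{l:urn} therefore gives
\[
P(\tau_0=1,\ \hat p>\alpha\mid\hat q)\le\frac1{\alpha\sqrt B}+\frac{J+2}\alpha e^{-\epsilon^2\mu_0/6}+2BJe^{-\epsilon^2\mu_0/3}.
\]
Finally, $\mu_0\ge\mu/2$ outside an event of probability at most $Ce^{-\mu/8}$. The three exponential terms together are at most $(5BJ/\alpha)e^{-\epsilon^2\mu/12}$, which proves the theorem. \qed

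\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Anderson, T. W. and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Ann. Math. Statist.} 20.
\item Andrews, D. W. K. and Marmer, V. (2008). Exactly distribution-free inference in instrumental variables regression with possibly weak instruments. \emph{J. Econometrics} 142.
\item Andrews, D. W. K., Marmer, V. and Yu, Z. (2019). On optimal inference in the linear IV model. \emph{Quant. Econ.} 10.
\item Andrews, D. W. K., Moreira, M. J. and Stock, J. H. (2006). Optimal two-sided invariant similar tests for instrumental variables regression. \emph{Econometrica} 74.
\item Andrews, D. W. K. and Soares, G. (2007). Rank tests for instrumental variables regression with weak instruments. \emph{Econometric Theory} 23.
\item Andrews, D. W. K. and Stock, J. H. (2007). Testing with many weak instruments. \emph{J. Econometrics} 138.
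\item Aronow, P. M. (2012). A general method for detecting interference between units in randomized experiments. \emph{Sociol. Methods Res.} 41.
\item Aronow, P. M., Chang, H. and Lopatto, P. (2024). Randomization-based confidence sets for the local average treatment effect. arXiv:2404.18786.
\item Athey, S., Eckles, D. and Imbens, G. W. (2018). Exact p-values for network interference. \emph{J. Amer. Statist. Assoc.} 113.
\item Basse, G. W., Feller, A. and Toulis, P. (2019). Randomization tests of causal effects under interference. \emph{Biometrika} 106.
\item Beran, R. (1988). Prepivoting test statistics: a bootstrap view of asymptotic refinements. \emph{J. Amer. Statist. Assoc.} 83.
\item Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests. \emph{Biometrika} 76.
\item Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66.
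\item Dufour, J.-M. and Jasiak, J. (2001). Finite sample limited information inference methods for structural equations and models with generated regressors. \emph{Int. Econ. Rev.} 42.
\item Forastiere, L., Mealli, F. and Miratrix, L. (2018). Posterior predictive p-values with Fisher randomization tests in noncompliance settings. \emph{Bayesian Anal.} 13.
\item Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19.
\item Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Ann. Math. Statist.} 23.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58.
\item Imbens, G. W. and Rosenbaum, P. R. (2005). Robust, accurate confidence intervals with a weak instrument: quarter of birth and education. \emph{J. R. Statist. Soc. A} 168.
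\item Kang, H., Peck, L. and Keele, L. (2016). Inference for instrumental variables: a randomization inference approach. arXiv:1606.04146.
\item Moreira, M. J. (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica} 71.
\item Rosenbaum, P. R. (1996). Comment on ``Identification of causal effects using instrumental variables.'' \emph{J. Amer. Statist. Assoc.} 91.
\item Rubin, D. B. (1998). More powerful randomization-based p-values in double-blind trials with non-compliance. \emph{Stat. Med.} 17.
\item Staiger, D. and Stock, J. H. (1997). Instrumental variables regression with weak instruments. \emph{Econometrica} 65.
\item Tuvaandorj, P. (2024). Robust permutation tests in linear instrumental variables regression. \emph{J. Amer. Statist. Assoc.}; arXiv:2111.13774.
\item Zhang, Y. and Gao, Z. (2025). Adaptive sample splitting for randomization tests. arXiv:2504.21572.
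\end{list}

\end{document}
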